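\documentclass[a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb}
\usepackage{geometry}
\numberwithin{equation}{section}
\begin{document}
\title{\textbf{The total gravitational energy-momentum of nonlinear $f(T)$ gravity takes every value}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine the range of the conserved four-momentum defined by the gravitational energy-momentum pseudotensor of $f(T)$ gravity. Let $f$ be smooth, with $f(0)=0$ and $f'(0)=1$. If $f$ is not linear, every asymptotically flat vacuum end of General Relativity agrees, outside a ball, with the data of a smooth $f(T)$ vacuum whose spatial slices are $\mathbb R^3$. The total four-momentum therefore takes every value in $\mathbb R^4$, and the energy is unbounded below. A positive energy theorem holds if and only if $f(T)=T$. When $f''(0)\neq0$, every four-momentum is attained by solutions that stay arbitrarily close to the Minkowski tetrad, with any prescribed number of derivatives, for any prescribed finite time.
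\end{abstract}

\section{Introduction}
In General Relativity (GR) the density of gravitational energy depends on the frame, but the total energy of an isolated system is well defined. The positive energy theorem \cite{SY,Witten} states that the total four-momentum of a complete, asymptotically flat vacuum obeys $P^0\geq|\vec P|$. This makes Minkowski spacetime a ground state, and it is natural to ask which extensions of GR share the property.

Capozziello, Capriolo and Transirico \cite{CCT} derived the gravitational energy-momentum pseudotensors of $f(R)$ and $f(T)$ gravity. They proved the continuity equations and related the two objects through a third pseudotensor, built from the torsion scalar $T$ and a boundary term $B$. An earlier expression for the $f(T)$ four-momentum is given in \cite{US}, and the construction has recently been carried over to $f(Q)$ gravity \cite{CCL}. These works provide conserved quantities, but do not determine the values that they take on regular solutions.

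For $f(R)$ gravity, the energy is positive when the Einstein frame exists and its scalar potential is nonnegative \cite{Strominger,MS}. For the teleparallel equivalent of GR (TEGR), positivity can be argued directly in tetrad variables by a choice of frame \cite{Nester}. Ong, Izumi, Nester and Chen \cite{OINC} observed that this choice is no longer free in $f(T)$ gravity, and raised the possibility of solutions with negative energy. To our knowledge the question has remained open. Exterior solutions cannot decide it, since GR itself contains the Schwarzschild metric of negative mass. What is needed is a solution that is regular on an entire slice.

In this paper we construct such solutions for \emph{every} smooth nonlinear $f$ with $f(0)=0$ and $f'(0)=1$. In fact, the whole asymptotic end can be prescribed, so that the total four-momentum is completely arbitrary. The central step is a smooth vacuum layer across which the mass changes by any chosen amount. We combine it with two known ideas. The first is that a Ricci-flat metric solves $f(T)$ gravity once its tetrad is Lorentz transformed to make $T$ vanish, as was done for the Schwarzschild and Kerr metrics in \cite{FF,BFG}. The second is the obstruction-free gluing of Czimek and Rodnianski \cite{CR}, in the form proved by Mao, Oh and Tao \cite{MOT}. The gluing theorem is needed for general ends, but not for the existence of negative energy.

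Sec.~\ref{GS} fixes the notation, and Sec.~\ref{TEM} identifies the integral of the pseudotensor with the ADM four-momentum. In Sec.~\ref{SV} we derive a family of exact spherical vacua, from which the layer is built in Sec.~\ref{LAY}. Sec.~\ref{TZ} extends the tetrad to the centre and to infinity. The main result is stated and proved in Sec.~\ref{MAIN} and discussed in Sec.~\ref{CONC}. Appendix~\ref{A} collects formulae for spherical symmetry, and Appendix~\ref{B} contains the facts about initial data that we use.

\section{Geometrical setting}\label{GS}
We follow the conventions of \cite{CCT}, with signature $(+,-,-,-)$ and $\kappa^2=8\pi$. The tetrad $h^a=h^a{}_\mu dx^\mu$ is real, its determinant is $h$, and the spin connection vanishes. The torsion is $T^a=dh^a$. Let $\nabla$ be the Levi-Civita derivative and define the antisymmetric endomorphisms $\Omega_\mu$ by
\begin{equation}
\nabla_\mu h_a=\Omega_\mu h_a\,.
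\end{equation}
Thus $\Omega$ is minus the contortion. With $v^\rho=\Omega_\sigma{}^{\sigma\rho}$, the torsion scalar and the superpotential are
\begin{equation}\label{TS}
T=[\Omega_\mu,\Omega_\nu]^{\mu\nu}\,,\qquad
2S_\lambda{}^{\rho\sigma}=-\Omega_\lambda{}^{\rho\sigma}+\delta^\rho_\lambda v^\sigma-\delta^\sigma_\lambda v^\rho\,.
\end{equation}

The Lagrangian is $hf(T)/2\kappa^2$. Throughout, $f$ is smooth on an open interval containing $0$, and
\begin{equation}\label{norm}
f(0)=0\,,\qquad f'(0)=1\,.
\end{equation}
These conditions make the Minkowski tetrad a solution and fix Newton's constant. Put
\begin{equation}
\phi=f'(T)\,,\qquad \Lambda=\frac{T}{2}-\frac{f(T)}{2\phi}\,,\qquad\text{so that}\qquad d\Lambda=\frac{f}{2\phi^2}\,d\phi\,.
\end{equation}
All our solutions have $\phi>0$. The sixteen vacuum equations are \cite{CCT}
\begin{equation}\label{FE}
H^\rho{}_\lambda\equiv\phi\left(G^\rho{}_\lambda-\Lambda\delta^\rho_\lambda\right)+2S_\lambda{}^{\rho\sigma}\partial_\sigma\phi=0\,,
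\end{equation}
where the sign of the Einstein tensor is such that $G^0{}_0/\kappa^2$ is the energy density in GR. They include the antisymmetric equations, so their solutions also solve the covariant version of the theory \cite{KS}.

We shall use two consequences of \eqref{FE}. First, a tetrad with $G^\rho{}_\lambda=0$ and $T=0$ is a solution. Second, for any tetrad,
\begin{equation}\label{Bianchi}
H_{[\rho\lambda]}=0\quad\Longrightarrow\quad\nabla_\rho H^\rho{}_\lambda=0\,.
\end{equation}
Indeed, for symmetric $H$ the variation of the action along a compactly supported vector field $Z$ is proportional to $\int hH^{\rho\lambda}\nabla_\rho Z_\lambda\,d^4x$, and this variation vanishes.

Fix $q\in(\frac12,1]$. The symbol $O_\infty(|x|^{-q})$ denotes a quantity whose derivatives of each order $i\geq0$ are $O(|x|^{-q-i})$. A \emph{regular isolated vacuum} is a smooth solution of \eqref{FE} on a slab $(-t_0,t_0)\times\mathbb R^3$, with spacelike slices, such that
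\begin{equation}\label{AF}
h^a{}_\mu-\delta^a_\mu=O_\infty(|x|^{-q})
\end{equation}
uniformly in $t$. Its slices are complete and have no inner boundary. An \emph{end} is a smooth solution $(\gamma,K)$ of the vacuum constraints of GR outside a ball of $\mathbb R^3$, with $\gamma-\delta=O_\infty(|x|^{-q})$ and $K=O_\infty(|x|^{-1-q})$. In Gaussian coordinates $g=dt^2-\gamma$ and $K=-\frac12\partial_t\gamma$.

\section{The total energy-momentum of $f(T)$ gravity}\label{TEM}
The pseudotensor of \cite{CCT} is
\begin{equation}
2\kappa^2\tau^\sigma{}_\lambda=-4\phi\,S_a{}^{\rho\sigma}\partial_\lambda h^a{}_\rho-f\,\delta^\sigma_\lambda\,,
\end{equation}
and in vacuum it satisfies $\kappa^2h\tau^\rho{}_\lambda=2\partial_\sigma(h\phi S_\lambda{}^{\rho\sigma})$. On a regular isolated vacuum $\tau=O(|x|^{-2-2q})$. Hence
\begin{equation}\label{P}
P_\lambda=\int_{\mathbb R^3}h\,\tau^0{}_\lambda\,d^3x=\frac1{8\pi}\oint_\infty 2S_\lambda{}^{0i}\,dS_i
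\end{equation}
converges absolutely and is independent of $t$. Since $2q>1$, only terms linear in $h^a{}_\mu-\delta^a_\mu$ contribute to the surface integral.

Let $\bar h_a$ be the frame formed by the unit normal to the slices and the vectors $(\gamma^{-1/2})^{ij}\partial_j$. Near infinity $h_a=e^Y\bar h_a$, with $Y=O_\infty(|x|^{-q})$ antisymmetric. By \eqref{TS}, at linear order,
\begin{align}
2S_0{}^{0i}&=\tfrac12\left(\partial_j\gamma_{ij}-\partial_i\gamma_{jj}\right)+\partial_jY^{ji}\,,\\
2S_j{}^{0i}&=-\left(K_{ij}-\delta_{ij}K_{ll}\right)+\partial_l\left(\delta^l_jY^{i0}-\delta^i_jY^{l0}\right)\,.
\end{align}
The terms containing $Y$ are curls and have no flux through a sphere. Therefore, just as in TEGR \cite{Maluf},
\begin{equation}\label{ADM}
\boxed{P^\lambda=P^\lambda_{\rm ADM}}
\end{equation}
In particular, $P^\lambda$ is a property of the metric, and cannot be changed by a local Lorentz transformation that respects \eqref{AF}.

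\section{The spherical vacuum solutions}\label{SV}
Let $n^i$ be the unit radial vector. We take a spherical tetrad (see \cite{HJKP} for the general form)
\begin{equation}\label{tet}
h^0=u\,,\qquad h^i=n^is+r\,dn^i\,,
\end{equation}
where the one-forms $u,s$ and the function $r>0$ live on the two-dimensional space of orbits. We use coordinates $(\sigma,y)$ on this space and seek solutions on which $T$ equals a prescribed function $\Theta(y)$.

The hypersurfaces $y=\text{const}$ will be spacelike for $\epsilon=-1$ and timelike for $\epsilon=+1$. For a function $\beta>0$ set
\begin{equation}
(C,V)=\begin{cases}(\sinh\beta,\cosh\beta)\,,&\epsilon=-1\,,\\(\cosh\beta,\sinh\beta)\,,&\epsilon=+1\,.\end{cases}
\end{equation}
In both cases $C^2-V^2=\epsilon$, $dC=Vd\beta$ and $dV=Cd\beta$. Let
\begin{equation}\label{us}
\vartheta^\parallel=d\sigma+\xi\,dy\,,\quad\vartheta^\perp=b\,dy\,,\quad
u=C\vartheta^\parallel-V\vartheta^\perp\,,\quad s=V\vartheta^\parallel-C\vartheta^\perp\,.
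\end{equation}
The metric on the space of orbits is $\epsilon[(\vartheta^\parallel)^2-(\vartheta^\perp)^2]$. For functions on this space, a dot denotes $\partial_\sigma$ and a prime denotes $b^{-1}(\partial_y-\xi\partial_\sigma)$. We impose $\dot r=V$ and define
\begin{equation}\label{defs}
N=r'\,,\qquad\alpha=-\frac{\dot\xi}{b}\,,\qquad k=\frac{N+C}{r}\,,\qquad m=\frac{\epsilon r}{2}\left(C^2-N^2\right)\,.
\end{equation}
Here $m$ is the Misner--Sharp mass. We work where $N>0$.

The one-forms of Appendix~\ref{A} are found by differentiating \eqref{us}:
\begin{equation}
\mathsf k=k\,\vartheta^\perp\,,\qquad w=\Bigl(\frac{\dot b}{b}+\beta'\Bigr)\vartheta^\parallel+(\alpha+\dot\beta)\,\vartheta^\perp\,.
\end{equation}
By \eqref{AT}, the condition $T=\Theta(y)$ reads
\begin{equation}\label{E1}
2k^2+4k(\alpha+\dot\beta)=\epsilon\,\Theta(y)\,.
\end{equation}
When it holds, $\phi$, $f$ and $\Lambda$ depend only on $y$. In the frame ordered as $(\parallel,\perp,2,3)$, Eq.~\eqref{AS} then gives
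\begin{equation}
2S_\lambda{}^{\rho\sigma}\partial_\sigma\phi=-\epsilon\phi'\,{\rm diag}\bigl(2k,\;0,\;k+\alpha+\dot\beta,\;k+\alpha+\dot\beta\bigr)\,.
\end{equation}
So $H$ is symmetric, and the field equations along the space of orbits are
\begin{equation}\label{block}
G^\parallel{}_\perp=0\,,\qquad G^\perp{}_\perp=\Lambda\,,\qquad G^\parallel{}_\parallel=\Lambda+2\epsilon k\frac{\phi'}{\phi}\,.
\end{equation}
These three equations suffice. Once they hold, \eqref{Bianchi} reduces to $H^2{}_2\,dr=0$, and $dr\neq0$. The remaining components are fixed by spherical symmetry.

The Hessian of $r$ has components $\nabla_\parallel\nabla_\parallel r=C\dot\beta-\alpha N$ and $\nabla_\parallel\nabla_\perp r=\dot N-\alpha V$. By \eqref{AG}, the first two equations in \eqref{block} become
\begin{equation}\label{E2}
\dot N=\alpha V\,,\qquad N\alpha-C\dot\beta=\frac{C^2-N^2}{2r}-\frac{\epsilon\Lambda r}{2}\,.
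\end{equation}
Since $N+C>0$, Eq.~\eqref{E1} and the second equation in \eqref{E2} can be solved for $\alpha$ and $\dot\beta$. Together with $\dot r=V$, we obtain a regular system of ordinary differential equations in $\sigma$ for $(r,\beta,N)$, with $y$ as a parameter. The functions $\xi$ and $b$ then follow from the linear equations
\begin{equation}\label{E3}
\dot\xi=-\alpha b\,,\qquad Nb=\partial_yr-V\xi\,.
\end{equation}

The third equation in \eqref{block} is a constraint, and we now show that it propagates. By \eqref{Am}, $\dot m=\frac12\Lambda r^2V$, so $m_0=m-\Lambda r^3/6$ depends only on $y$. Furthermore,
\begin{align}
\partial_\sigma\bigl[rN(N+C)\bigr]&=V\bigl[N(N+C)+r(N+C)(\alpha+\dot\beta)+r(N\alpha-C\dot\beta)\bigr]\nonumber\\
&=Vr^2\Bigl[\frac{k^2}{2}+k(\alpha+\dot\beta)-\frac{\epsilon\Lambda}{2}\Bigr]=\epsilon Vr^2\frac{f}{4\phi}\,.
\end{align}
Thus $I=\epsilon rN(N+C)-fr^3/(12\phi)$ also depends only on $y$. Using $m'=\frac12r^2NG^\parallel{}_\parallel$ and the expression for $d\Lambda$, we find
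\begin{equation}
\frac{r^2Nb}{2}\Bigl(G^\parallel{}_\parallel-\Lambda-2\epsilon k\frac{\phi'}{\phi}\Bigr)=\frac{dm_0}{dy}-I\,\frac{d\ln\phi}{dy}\,.
\end{equation}
The right-hand side is independent of $\sigma$. It is therefore enough to make it vanish at $\sigma=0$, where we choose $r=y$ and $\beta=\beta_0(y)$. This gives the \emph{mass equation}
\begin{equation}\label{mass}
\boxed{\frac{dm}{dy}=\frac{\Lambda y^2}{2}+\epsilon\,yN(N+C)\frac{d\ln\phi}{dy}\,,\qquad N=\sqrt{C^2-\frac{2\epsilon m}{y}}}
\end{equation}

We require $F=1-2m/y>0$ and complete the initial values by $\xi=-\epsilon V/F$. Then $b=\epsilon N/F\neq0$, and $\partial_y$ is parallel to $\nabla r$ at $\sigma=0$. The slice $\sigma=0$ is spacelike, with metric
\begin{equation}\label{slice}
\gamma=F^{-1}dy^2+y^2\,dn^idn^i\,.
\end{equation}
In summary, any two profiles $\Theta(y)$, $\beta_0(y)$ and any solution of \eqref{mass} with $N,F>0$ define an exact vacuum solution near this slice. Where $\Theta$ vanishes identically, the metric is Ricci-flat and $m$ is constant. By Birkhoff's theorem of GR, it is then a Schwarzschild metric, and $\sigma=0$ is a static slice because it is tangent to $\nabla r$.

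\section{From Minkowski to Schwarzschild spacetime by a vacuum layer}\label{LAY}
Fix $\beta_*>0$, with corresponding values $C_*,V_*$, and a mass $M$ of either sign. We prove the following statement.

\medskip\noindent\emph{If $f$ is not linear, then for every large $L$ there are smooth profiles, with $\Theta=0$ and $\beta_0=\beta_*$ outside $[2L,3L]$, for which \eqref{mass} has a solution with $\phi,N,F>0$ and}
\begin{equation}\label{jump}
\boxed{m=0\quad(y\leq2L)\,,\qquad m=M\quad(y\geq3L)}
\end{equation}

The mechanism is that the last term of \eqref{mass} is not an exact differential. If $\phi$ leaves the value $1$ at one value of $\beta_0$ and returns at another, some mass is left over. We give one construction for all nonlinear $f$, and a second one with small fields for $f''(0)\neq0$.

\subsection*{A thin layer}
Since $f'$ is continuous and not constant, there is a $\Theta_1$ such that $\phi_1=f'(\Theta_1)\neq1$ and
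\begin{equation}\label{small}
0<\phi<2\,,\qquad4C_*^2\,|\phi-1|<\phi^2
\end{equation}
for all $T$ between $0$ and $\Theta_1$. Put $y=2L+z/L^2$, with $0\leq z\leq4$, and $m=2L\mu$. Choose a smooth $\Theta(z)$ that vanishes for $z\leq1$, passes monotonically to $\Theta_1$ on $[1,2]$, is constant on $[2,3]$, and returns monotonically to zero on $[3,4]$. Let $\beta_0=\beta_*+p\,\chi_0(z)$, where $p$ is a parameter and $\chi_0$ is supported in $(0,3)$ and equals $1$ on $[1,2]$.

As $L\to\infty$, the coefficients of \eqref{mass} converge smoothly to those of
\begin{equation}\label{limit}
\frac{d\mu}{dz}=\epsilon N(N+C)\frac{d\ln\phi}{dz}\,,\qquad N^2=C^2-2\epsilon\mu\,,\qquad\mu(0)=0\,.
\end{equation}
Where $C$ is constant, this equation says that $\phi(N+C)$ is constant. Starting from $\phi=1$ and $\mu=0$, we obtain
\begin{equation}\label{explicit}
N=C\Bigl(\frac2\phi-1\Bigr)\,,\qquad\mu=2\epsilon C^2\,\frac{\phi-1}{\phi^2}\,.
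\end{equation}
For $p=0$ this holds on the whole interval. Hence $\mu(4)=0$, and $N,F>0$ by \eqref{small}. The solution exists with the same strict inequalities for $|p|\leq p_0$, if $p_0$ is small.

For such $p$, the value $\mu(3)=\mu(2)$ is given by \eqref{explicit} with $\phi=\phi_1$ and $\beta=\beta_*+p$. It is strictly monotone in $p$, because $dC^2/d\beta=\sinh2\beta>0$. On $[3,4]$ the equation does not contain $p$, and its solutions cannot cross. Consequently $\mu(4)$ has opposite signs at $p=\pm p_0$.

By continuous dependence, for large $L$ the solutions of the exact equation exist for all $|p|\leq p_0$. Their final values at $p=\pm p_0$ have opposite signs and stay away from zero. Since $M/2L\to0$, some intermediate $p$ gives $\mu(4)=M/2L$. This proves \eqref{jump}.

\subsection*{A weak layer}
Suppose now that $f''(0)\neq0$. Fix a unit of length and a nonzero $\zeta\in C_c^\infty(2,3)$. For $p$ in a bounded interval, take
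\begin{equation}\label{weak}
\Theta=p\,L^{-7/4}\zeta(y/L)\sin y\,,\qquad\beta_0=\beta_*+L^{-1/4}\zeta(y/L)\cos y\,.
\end{equation}
Then $\Lambda=O(L^{-7/2})$, $\ln\phi=O(L^{-7/4})$, and
\begin{align}
\frac{d\ln\phi}{dy}&=pf''(0)L^{-7/4}\zeta\cos y+O(L^{-11/4})\,,\\
C^2&=C_*^2+\sinh(2\beta_*)L^{-1/4}\zeta\cos y+O(L^{-1/2})\,.
\end{align}
As long as $|m|$ stays below a fixed bound, $yN(N+C)=2yC^2+O(1)$.

Integrate \eqref{mass} from $2L$ to $y\leq3L$. The term with $\Lambda$ contributes $O(L^{-1/2})$. The term $2yC_*^2\,d\ln\phi$ contributes $O(L^{-3/4})$ after an integration by parts, and the remainders contribute $O(L^{-1/4})$. Only the product of the two cosines survives. Since $\cos^2y=\frac12(1+\cos2y)$, a further integration by parts gives
\begin{equation}\label{weakmass}
m(y)=\epsilon\,pf''(0)\sinh(2\beta_*)\int_2^{y/L}z\,\zeta(z)^2\,dz+O(L^{-1/4})\,.
\end{equation}
Take the bound on $|m|$ larger than the maximum of the leading term. For large $L$ it is then never reached, so the solution crosses the layer with $N,F>0$. The leading term at $y=3L$ is a nonzero multiple of $p$. The intermediate value theorem therefore gives $m(3L)=M$ for some $p$ that remains bounded as $L\to\infty$.

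Let us estimate the evolution of these data for $L/4\leq y\leq6L$ and $\sigma$ in a fixed bounded interval. Use $r-y-V_*\sigma$, $\beta-\beta_*$ and $N-C_*$ as unknowns. By \eqref{weak} and \eqref{mass}, their initial values are $O(L^{-1/4})$ with all $y$-derivatives. The first unknown has derivative $V-V_*$. By \eqref{E1} and \eqref{E2}, the expressions for $\alpha$, $\dot\beta$ and $\dot N$ are $O(L^{-3/4})$ near the zero value of the unknowns, with all derivatives. Gronwall's inequality and \eqref{E3} show that, for large $L$, the solution exists on the whole interval and
\begin{equation}\label{conv}
r-y-V_*\sigma\,,\quad\beta-\beta_*\,,\quad N-C_*\,,\quad\xi+\epsilon V_*\,,\quad b-\epsilon C_*\;=\;O(L^{-1/4})
\end{equation}
with all derivatives.

For $\epsilon=-1$, introduce $\tilde t=-C_*\sigma$ and $\tilde r=y+V_*\sigma$. Substitution in \eqref{us} gives
\begin{equation}\label{boost}
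u\to\cosh(2\beta_*)\,d\tilde t+\sinh(2\beta_*)\,d\tilde r\,,\qquad s\to\sinh(2\beta_*)\,d\tilde t+\cosh(2\beta_*)\,d\tilde r\,.
\end{equation}
In the coordinates $(\tilde t,\tilde rn^i)$, the tetrad thus differs from a radial boost of the Minkowski tetrad by terms that tend to zero with all derivatives. The metric tends to $\eta$ in the same sense, so the same statement holds in the Gaussian coordinates of the initial slice.

\section{The tetrads with vanishing torsion scalar}\label{TZ}
A radial boost of constant rapidity is singular at the centre and violates \eqref{AF}. We must therefore change the tetrad on both sides of the layer while keeping $T=0$. In this section lengths are measured in units of $L$.

Let $g=dt^2-\gamma$, and refer all components to the frame $\bar h_a$ of Sec.~\ref{TEM}. By \eqref{TS},
\begin{equation}\label{Adef}
T=A(\Omega_0)+[\Omega_i,\Omega_j]^{ij}\,,\qquad A(X)=2[X,\Omega_i]^{0i}=2X^0{}_j\,\Omega_i{}^{ji}-2\Omega_i{}^0{}_j\,X^{ji}\,.
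\end{equation}
The linear form $A$ on $\mathfrak{so}(1,3)$ has six components, namely the traces $\Omega_i{}^{ij}$ and the antisymmetric part of $\Omega_i{}^0{}_j$. The map $(\Omega_1,\Omega_2,\Omega_3)\mapsto A$ is therefore onto. Where $A\neq0$, the condition $T=0$ can be treated as an evolution equation for the frame.

\subsection*{A frame with $A\neq0$}
Let $\mathsf B(x)$ generate boosts in the direction $n$. Let $\chi(|x|)$ be a cutoff with values in $[0,1]$, supported in $(\frac12,5)$ and equal to $1$ on $[1,4]$. We claim that there is a smooth field $W(x)$ of Lorentz matrices such that the frame $We^{2\beta_*\chi\mathsf B}\bar h_a$, on the slice $t=0$ of Minkowski spacetime, obeys
\begin{equation}\label{Alower}
|A|\geq c\,(1+|x|)^{-1-q}\,,\qquad c>0\,.
\end{equation}
Moreover, $W=1$ near $1\leq|x|\leq4$, $W-1=O_\infty(|x|^{-q})$, and $\sup|W-1|$ is as small as we wish.

On $1\leq|x|\leq4$, Eq.~\eqref{Aflat} gives $|A(\mathsf B)|=4(\cosh2\beta_*-1)/|x|\neq0$. For $|x|\geq6$ take $W=\exp(|x|^{-q}Y_0)$, and cut off the exponent in $5\leq|x|\leq6$. Here $Y_0$ is a small multiple of the sum of the rotation generator about $e_1$ and the boost generator along $e_2$. For $|x|\geq6$ we have $\Omega_i=Y_0\,\partial_i|x|^{-q}$, so the two halves of $A$ are nonzero multiples of $|x|^{-1-q}\,n\times e_1$ and $|x|^{-1-q}\,n\times e_2$. Since $|n\times e_1|^2+|n\times e_2|^2\geq1$, the bound \eqref{Alower} holds there.

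The zero set of $A$ is now compact and disjoint from $1\leq|x|\leq4$. Let $\chi_1$ equal $1$ near this set, with compact support away from that annulus. Multiply $W$ on the left by
\begin{equation}
\exp\bigl[\chi_1(x)\,(Z_0+x^iZ_i)\bigr]\,,\qquad Z=(Z_0,\dots,Z_3)\in\mathfrak{so}(1,3)^4\cong\mathbb R^{24}\,.
\end{equation}
At a zero $x_0$, a variation with $Z_0=-x_0^iZ_i$ changes $\Omega_i$ by $Z_i$. Thus $\partial A/\partial Z$ is onto at $(x_0,0)$. By compactness, the zeros of $A(x,Z)$ with $Z$ small form a manifold of dimension $3+24-6=21$. Its projection to $\mathbb R^{24}$ has measure zero. Almost every small $Z$ therefore removes all the zeros, which proves the claim.

\subsection*{The equation $T=0$}
Fix an integer $j\geq1$ and let $D=\{|x|<\frac74\}\cup\{|x|>\frac{13}4\}$. Consider smooth Gaussian metrics $g_L$ on $\{x\in D,\ |t|<c_0(1+|x|)\}$, with $g_L-\eta=O_\infty(|x|^{-q})$ and
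\begin{equation}\label{hyp}
\sup\,(1+|x|)^{q+i}\,|\partial^i(g_L-\eta)|\to0\qquad(L\to\infty,\quad i\leq j+4)\,.
\end{equation}
On the part $\frac12\leq|x|\leq5$ of this region, let $\psi_L(t,x)$ have all derivatives bounded uniformly in $L$, with $\psi_L(0,\cdot)\to2\beta_*$ smoothly. Define the trial tetrad
\begin{equation}\label{trial}
\hat h_a=We^{\psi_L\chi\mathsf B}\,\bar h_a\,.
\end{equation}
For large $L$ it obeys \eqref{Alower} at $t=0$, with $c/2$ in place of $c$.

Let $X(x)\in\mathfrak{so}(1,3)$ be the Euclidean unit vector with $A(X)=|A|$ at $t=0$. By \eqref{Alower}, its derivatives of order $i$ are $O(|x|^{-i})$. Set $h_a=e^{\varpi X}\hat h_a$, with an unknown function $\varpi$. Then
\begin{equation}
\Omega_\mu=X\,\partial_\mu\varpi+\Xi_\mu(t,x,\varpi)\,,\qquad\Xi_\mu(t,x,0)=\hat\Omega_\mu\,,
\end{equation}
where $\Xi_\mu$ is smooth and contains no derivative of $\varpi$. Since $[X,X]=0$, the condition $T=0$ is the quasilinear equation
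\begin{equation}\label{PDE}
\boxed{2[X,\Xi_\nu]^{\mu\nu}\,\partial_\mu\varpi+[\Xi_\mu,\Xi_\nu]^{\mu\nu}=0}
\end{equation}
We impose $\varpi=0$ at $t=0$. The coefficient of $\partial_t\varpi$ is then initially $|A|$, so the problem is noncharacteristic. On compact subsets of $D$ this coefficient is bounded below, and all coefficients are bounded in $C^{j+2}$, uniformly in $L$. The method of characteristics gives a unique smooth solution, with an existence time and $C^j$ bounds independent of $L$.

On a distant annulus $|x|\sim\varrho$, put $(t,x)=\varrho(\check t,\check x)$ and $\varpi=\varrho^{-q}\check\varpi$, and multiply \eqref{PDE} by $\varrho^{2+2q}$. We have $\hat\Omega=O(\varrho^{-1-q})$ and $\Xi-\hat\Omega=O(|\varpi|/\varrho)$. So $\varrho^{1+q}\Xi$ is bounded for $|\check\varpi|\leq1$, with its derivatives in the new variables, uniformly in $\varrho$. By \eqref{Alower}, the initial coefficient of $\partial_{\check t}\check\varpi$ is bounded below uniformly in $\varrho$. The same argument thus applies on all these annuli, and the local solutions agree by uniqueness. We have proved the following.

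\medskip\noindent\emph{There is $c_1>0$ such that, for large $L$, the metric $g_L$ has a smooth tetrad with $T=0$ on the set where $|t|<c_1(1+|x|)$ and either $|x|\leq\frac32$ or $|x|\geq\frac72$. This tetrad equals $\hat h$ at $t=0$, obeys \eqref{AF}, and is bounded in $C^j$ uniformly in $L$.}
\medskip

If $\hat h$ already has $T=0$ for $1\leq|x|\leq4$, then $\varpi=0$ solves \eqref{PDE} there. The characteristic speeds are bounded. After decreasing $c_1$, uniqueness therefore gives $h=\hat h$ wherever $\frac54\leq|x|\leq\frac{15}4$.

\section{From an arbitrary end to a regular $f(T)$ vacuum}\label{MAIN}
We can now state the main result.

\medskip\noindent\textbf{Theorem.} \emph{Let $f$ be smooth and not linear, with $f(0)=0$ and $f'(0)=1$. Let $(\gamma,K)$ be any end.}
\begin{itemize}
\item[(i)] \emph{There is a regular isolated vacuum of $f(T)$ gravity whose induced metric and extrinsic curvature at $t=0$ equal $(\gamma,K)$ outside a ball.}
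\item[(ii)] \emph{If $f''(0)\neq0$, then for any $t_*>0$, $\nu>0$ and integer $j\geq1$, this solution can be chosen to exist for $|t|<t_*$ and to satisfy}
\begin{equation}\label{close}
\sup_{|t|<t_*,\ x\in\mathbb R^3}\bigl|\partial^i(h^a{}_\mu-\delta^a_\mu)\bigr|<\nu\,,\qquad0\leq i\leq j\,.
\end{equation}
\end{itemize}
\emph{In particular, over the regular isolated vacua,}
\begin{equation}\label{range}
\boxed{\left\{\int_{\mathbb R^3}h\,\tau^0{}_\lambda\,d^3x\right\}=\mathbb R^4}
\end{equation}
\emph{and for $f''(0)\neq0$ the same is true of the vacua that obey \eqref{close}.}
\medskip

For the proof we construct, in turn, the initial data, the metric and the tetrad.

\emph{The initial data.} Let $(E,\vec P)$ be the ADM four-momentum of the end, and choose
\begin{equation}\label{Mchoice}
M<\min\bigl(0,\;E-2|\vec P|\bigr)\,.
\end{equation}
Take $\epsilon=-1$, fix $\beta_*>0$, and for large $L$ take a layer satisfying \eqref{jump}. Use the weak layer if $f''(0)\neq0$. With $x^i=yn^i$, its data are flat for $|x|\leq2L$, and are the static Schwarzschild data of mass $M$ for $|x|\geq3L$.

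By Appendix~\ref{B}, the latter can be joined to the given end by smooth vacuum data of GR. The result is Schwarzschild for $3L\leq|x|<10L$ and equals $(\gamma,K)$ for $|x|>160L$. In units of $L$, the joining region is within $O(L^{-1/2})$ of flat data, in a Sobolev norm of any order fixed in advance.

\emph{The metric.} We work in units of $L$ and in the Gaussian coordinates of the initial slice. For $|x|<\frac74$ take the Minkowski metric. For $|x|>\frac{13}4$ take the Ricci-flat development of the data just constructed.

To estimate this development, cover the exterior by balls of radius comparable with $|x|$ and rescale each to unit size. Local existence, uniqueness and Cauchy stability for the vacuum Einstein equations \cite{HE,CB} give smooth solutions for a uniform time. Their deviation from $\eta$ in any $C^i$ norm is bounded by a multiple of the deviation of the data in a higher norm. In Gaussian coordinates these solutions coincide on overlaps. We obtain metrics $g_L$ on $\{x\in D,\ |t|<c_0(1+|x|)\}$ with $g_L-\eta=O_\infty(|x|^{-q})$. They satisfy \eqref{hyp} if the Sobolev order was chosen large enough.

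\emph{The tetrad.} Consider the spherical solution of Sec.~\ref{SV} on the collars $\frac14\leq y\leq2$ and $3\leq y\leq6$, where $\Theta=0$. There its equations are scale invariant, and its initial values depend on $L$ only through $M/L$. It thus exists for a uniform time and converges smoothly as $L\to\infty$. On the collars its metric is Minkowski or Schwarzschild, with the same static initial slice as $g_L$. After decreasing $c_0$, the two metrics agree on the part $\frac12\leq|x|\leq5$ of $D$.

Orient $t$ so that $u(\partial_t)>0$. At $\sigma=0$ we have $s(\partial_y)=(V^2+CN)/F>0$ and $u(\partial_y)=V(C+N)/F$. On the collars the spherical tetrad is therefore a radial boost $e^{\psi_L\mathsf B}\bar h_a$, with $\psi_L(0,\cdot)\to2\beta_*$. Use this $\psi_L$ in \eqref{trial}. The trial tetrad then coincides with the spherical one for $1\leq|x|\leq4$ in $D$, and has $T=0$ there.

Sec.~\ref{TZ} now gives a tetrad with $T=0$ for $|x|\leq\frac32$ and for $|x|\geq\frac72$. It solves \eqref{FE}, because $g_L$ is Ricci-flat. For $\frac54<|x|<\frac{15}4$ use the spherical solution, which exists for a positive time by compactness. The two tetrads are identical on the overlaps. They define a smooth solution on a slab, and it obeys \eqref{AF}. This proves (i).

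\emph{The estimate.} Choose $\beta_*$ and $W-1$ so small that $We^{2\beta_*\chi\mathsf B}$ and its inverse are within $\nu/2$ of the identity, and return to the original units. For $|x|\leq3L/2$ and $|x|\geq7L/2$, the tetrad is a function of $(t/L,x/L)$ with uniform $C^j$ bounds, and exists for $|t|<c_1L$. Its derivatives of orders $1$ to $j$ are therefore $O(1/L)$. For $|t|<t_*$, it differs from the frame $We^{2\beta_*\chi\mathsf B}$ by $o(1)$. In the remaining region, \eqref{conv} and \eqref{boost} give existence for $|t|<t_*$ and the same conclusion, with derivatives $o(1)$. Taking $L$ large proves (ii).

Finally, Appendix~\ref{B} exhibits an end for every $(E,\vec P)\in\mathbb R^4$. Together with \eqref{ADM}, this proves \eqref{range} and completes the proof.

\medskip
For $f(T)=T$, Eq.~\eqref{FE} is the vacuum Einstein equation, and \eqref{ADM} with \cite{SY,Witten} gives $P^0\geq|\vec P|$. Hence, under \eqref{norm},
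\begin{equation}
\boxed{\text{the energy of regular isolated vacua is bounded below}\iff f(T)=T}
\end{equation}

Three further facts follow from the construction.

First, for a Schwarzschild end the gluing step and the restriction \eqref{Mchoice} can be omitted. For every real $M$ we obtain a regular isolated vacuum whose metric is spherically symmetric, flat near the centre, and exactly Schwarzschild of mass $M$ outside the layer. No symmetry sphere of its initial slice is trapped, since $F>0$.

Second, the flat end gives a solution with $P^\lambda=0$ whose metric is flat outside a ball. It is not flat inside, because it contains a Schwarzschild region with $M<0$. So the rigidity part of the positive energy theorem fails as well.

Third, part (i) does not depend on the hypersurfaces $y=\text{const}$ being spacelike. Take $\epsilon=+1$ and replace $h^i$ by $-h^i$, which leaves \eqref{FE} unchanged. On the collars, the limiting initial frame is now a radial boost of rapidity $-2\beta_*$ composed with a rotation by $\pi$ about $n$. By \eqref{Aflat}, $|A(\mathsf B)|=4(\cosh2\beta_*+1)/|x|\neq0$. If $\chi$ is used to cut off both the rapidity and the angle, the proof of (i) applies unchanged, and $T$ is carried along timelike hypersurfaces.

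\section{Conclusions}\label{CONC}
The pseudotensor of $f(T)$ gravity defines a finite and conserved four-momentum, equal to the ADM one. We have shown that, for every smooth nonlinear $f$ obeying \eqref{norm}, regularity of the interior places no restriction on it. Negative energies of any size, spacelike four-momenta and curved configurations of zero four-momentum all occur in vacuum on $\mathbb R^3$. This answers the question raised in \cite{OINC} and singles out TEGR within this family.

The result also sharpens the comparison between $f(R)$ and $f(T)$ gravity made in \cite{CCT}. Although the two pseudotensors are related, their integrals behave very differently on the solutions of the two theories. The quadratic $f(R)$ model has positive energy for the nontachyonic sign of its coupling, on the branch where the Einstein frame exists \cite{Strominger,MS}. The model $T+aT^2$ has no lower bound for either sign of $a$. By part (ii) of the theorem, this cannot be cured by adding higher powers of $T$ or by restricting the theory to small torsion and curvature.

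The solutions are constructed on finite time intervals, which is all that a positive energy theorem concerns. We make no claim about their global evolution or about a dynamical decay of Minkowski spacetime. The norm in \eqref{close} is unweighted, and the layer becomes larger as its fields become weaker. Models that are not smooth at $T=0$ are not covered. It remains to determine which functions of $T$ and $B$, other than those of $f(R)$ type, admit a positive energy theorem.

\appendix
\section{Appendix: Formulae in spherical symmetry}\label{A}
For the tetrad \eqref{tet}, define one-forms $w$ and $\mathsf k$ on the space of orbits by
\begin{equation}
du=w\wedge u\,,\qquad ds=w\wedge s\,,\qquad\mathsf k=\frac{dr-s}{r}\,.
\end{equation}
Then $dh^i=n^ids+\mathsf k\wedge r\,dn^i$. In any orthonormal coframe $\vartheta^a$ adapted to the spheres, the torsion tensor thus has components $w^{(a)}\wedge\vartheta^a$. Here $w^{(a)}=w$ for the two directions along the space of orbits, and $w^{(a)}=\mathsf k$ for the two angular ones. The components of $S$ with three distinct indices vanish, and
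\begin{gather}
2S_a{}^{ac}=\sum_{b\neq a,c}w^{(b)c}\qquad(a\neq c,\ \text{no sum on }a)\,,\label{AS}\\
T=-2\,\mathsf k\cdot\mathsf k-4\,w\cdot\mathsf k\,.\label{AT}
\end{gather}
In Minkowski spacetime, let $u=\cosh\psi\,dt+\sinh\psi\,dr$, $s=\sinh\psi\,dt+\cosh\psi\,dr$ and $h^i=n^is\pm r\,dn^i$. Then $w=-\partial_r\psi\,dt-\partial_t\psi\,dr$ and $\mathsf k=(dr\mp s)/r$, so that
\begin{equation}\label{Aflat}
\frac{\partial T}{\partial(\partial_t\psi)}=\frac{4\,(\pm\cosh\psi-1)}{r}\,.
\end{equation}

The Misner--Sharp mass is defined by $1-2m/r=-\nabla r\cdot\nabla r$. With indices and derivatives on the space of orbits, the standard identities \cite{Misner,Hayward} read, in our signature,
\begin{gather}
G^a{}_c=\frac2r\left(\delta^a_c\,\Box r-\nabla^a\nabla_cr\right)+\frac{2m}{r^3}\,\delta^a_c\,,\label{AG}\\
\partial_cm=\frac{r^2}{2}\left(G^d{}_d\,\delta^a_c-G^a{}_c\right)\partial_ar\,.\label{Am}
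\end{gather}

\section{Appendix: Initial data}\label{B}
\subsection*{Gluing}
Let $\mathbf E,\mathbf P,\mathbf C,\mathbf J$ be the flux integrals of the linearized constraints that represent energy, momentum, centre of mass and angular momentum. As in \cite{MOT}, they are smoothly averaged over an annulus, and normalized so that $(\mathbf E,\mathbf P)$ tends to $8\pi(E,\vec P)$ at infinity. Let $\|\cdot\|$ be the $H^\ell\times H^{\ell-1}$ norm of $(\gamma-\delta,K)$, with $\ell>\frac32$. We use the following case of Theorem~1.7 of \cite{MOT}, with the persistence of regularity stated in Remark~1.9 there.

\medskip\noindent\emph{There are positive constants $\varepsilon_o,\mu_o,C_o$, depending on $\ell$, with the following property. Let smooth vacuum data be given on $1<|x|<2$ and on $32<|x|<64$, and let $\Delta$ denote the outer charge minus the inner one. Suppose that}
\begin{equation}\label{MOT}
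2|\Delta\mathbf P|<\Delta\mathbf E<\varepsilon_o^2\,,\qquad|\Delta\mathbf C|+|\Delta\mathbf J|<\mu_o\Delta\mathbf E\,,\qquad\|{\rm in}\|^2+\|{\rm out}\|^2<\mu_o\Delta\mathbf E\,.
\end{equation}
\emph{Then both are restrictions of smooth vacuum data on $1<|x|<64$ whose squared norm is less than $C_o\Delta\mathbf E$.}
\medskip

No sign is required of the inner energy. Apply this to the Schwarzschild data of mass $M$ and to the given end, both in units of $5L$. Then
\begin{equation}
\Delta\mathbf E=\frac{8\pi}{5L}\bigl(E-M+o(1)\bigr)\,,\qquad|\Delta\mathbf P|=\frac{8\pi}{5L}\bigl(|\vec P|+o(1)\bigr)\,,
\end{equation}
and the squared norms are $O(L^{-2q})$. In the original units, the constraints express the change of $\mathbf C$ and $\mathbf J$ between two spheres as a volume integral of terms $O(|x|^{-1-2q})$. These charges are thus $O(L^{2-2q}\ln L)$, and become $O(L^{-2q}\ln L)$ after rescaling. Since $2q>1$ and \eqref{Mchoice} holds, all the conditions \eqref{MOT} are met for large $L$. The glued data have norm $O(L^{-1/2})$.

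\subsection*{Ends with prescribed four-momentum}
Given any $(E,\vec P)$, take the transverse and traceless Bowen--York tensor \cite{BY}
\begin{equation}
\hat K_{ij}=\frac{3}{2|x|^2}\left[P_in_j+P_jn_i-(\delta_{ij}-n_in_j)\,\vec P\cdot n\right]\,,
\end{equation}
with Euclidean components $P_i$. The data $\gamma=U^4\delta$, $K=U^{-2}\hat K$ solve the constraints if $\nabla^2U=-\frac18|\hat K|^2U^{-7}$. On $|x|>r_1$ this equation follows from
\begin{equation}
U(x)=1+\frac{E}{2|x|}+\frac1{32\pi}\int_{|x'|>r_1}\Bigl(\frac1{|x-x'|}-\frac1{|x|}\Bigr)|\hat K|^2U^{-7}\,d^3x'\,.
\end{equation}
Since $|\hat K|^2=O(|x'|^{-4})$, for $|U-1|\leq\frac12$ the integral converges absolutely and is bounded by a multiple of $|x|^{-2}[1+\ln(|x|/r_1)]$. For large $r_1$ the right-hand side is therefore a contraction of this set in the supremum norm. Interior elliptic estimates on rescaled annuli give smoothness and the decay of all derivatives. The fixed point defines an end with $q=1$ and ADM four-momentum $(E,\vec P)$.

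\begin{thebibliography}{99}
\bibitem{SY} R. Schoen and S.-T. Yau, \emph{Proof of the positive mass theorem II}, Commun. Math. Phys. \textbf{79}, 231 (1981)
\bibitem{Witten} E. Witten, \emph{A new proof of the positive energy theorem}, Commun. Math. Phys. \textbf{80}, 381 (1981)
\bibitem{CCT} S. Capozziello, M. Capriolo and M. Transirico, \emph{The gravitational energy-momentum pseudotensor: the cases of $f(R)$ and $f(T)$ gravity}, Int. J. Geom. Meth. Mod. Phys. \textbf{15}, 1850164 (2018)
\bibitem{US} S. C. Ulhoa and E. P. Spaniol, \emph{On the gravitational energy-momentum vector in $f(T)$ theories}, arXiv:1303.3144 (2013)
\bibitem{CCL} S. Capozziello, M. Capriolo and G. Lambiase, \emph{The gravitational energy-momentum pseudo-tensor in $f(Q)$ non-metric gravity}, arXiv:2601.12088 (2026)
\bibitem{Strominger} A. Strominger, \emph{Positive-energy theorem for $R+R^2$ gravity}, Phys. Rev. D \textbf{30}, 2257 (1984)
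\bibitem{MS} G. Magnano and L. M. Soko\l owski, \emph{Physical equivalence between nonlinear gravity theories and a general-relativistic self-gravitating scalar field}, Phys. Rev. D \textbf{50}, 5039 (1994)
\bibitem{Nester} J. M. Nester, \emph{Positive energy via the teleparallel Hamiltonian}, Int. J. Mod. Phys. A \textbf{4}, 1755 (1989)
\bibitem{OINC} Y. C. Ong, K. Izumi, J. M. Nester and P. Chen, \emph{Problems with propagation and time evolution in $f(T)$ gravity}, Phys. Rev. D \textbf{88}, 024019 (2013)
\bibitem{FF} R. Ferraro and F. Fiorini, \emph{Spherically symmetric static spacetimes in vacuum $f(T)$ gravity}, Phys. Rev. D \textbf{84}, 083518 (2011)
\bibitem{BFG} C. Bejarano, R. Ferraro and M. J. Guzm\'an, \emph{Kerr geometry in $f(T)$ gravity}, Eur. Phys. J. C \textbf{75}, 77 (2015)
\bibitem{CR} S. Czimek and I. Rodnianski, \emph{Obstruction-free gluing for the Einstein equations}, arXiv:2210.09663 (2022)
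\bibitem{MOT} Y. Mao, S.-J. Oh and Z. Tao, \emph{Initial data gluing in the asymptotically flat regime via solution operators with prescribed support properties}, arXiv:2308.13031 (2023)
\bibitem{KS} M. Kr\v{s}\v{s}\'ak and E. N. Saridakis, \emph{The covariant formulation of $f(T)$ gravity}, Class. Quant. Grav. \textbf{33}, 115009 (2016)
\bibitem{Maluf} J. W. Maluf, \emph{The teleparallel equivalent of general relativity}, Ann. Phys. (Berlin) \textbf{525}, 339 (2013)
\bibitem{HJKP} M. Hohmann, L. J\"arv, M. Kr\v{s}\v{s}\'ak and C. Pfeifer, \emph{Modified teleparallel theories of gravity in symmetric spacetimes}, Phys. Rev. D \textbf{100}, 084002 (2019)
\bibitem{HE} S. W. Hawking and G. F. R. Ellis, \emph{The Large Scale Structure of Space-Time}, Chapter 7, Cambridge University Press, Cambridge (1973)
\bibitem{CB} Y. Choquet-Bruhat, \emph{General Relativity and the Einstein Equations}, Oxford University Press, Oxford (2009)
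\bibitem{Misner} C. W. Misner and D. H. Sharp, \emph{Relativistic equations for adiabatic, spherically symmetric gravitational collapse}, Phys. Rev. \textbf{136}, B571 (1964)
\bibitem{Hayward} S. A. Hayward, \emph{Gravitational energy in spherical symmetry}, Phys. Rev. D \textbf{53}, 1938 (1996)
\bibitem{BY} J. M. Bowen and J. W. York, \emph{Time-asymmetric initial data for black holes and black-hole collisions}, Phys. Rev. D \textbf{21}, 2047 (1980)
\end{thebibliography}
\end{document}
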